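\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\AdSST}{\text{AdS}_3\times\text{S}^3\times\text{T}^4}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ab}{{\bar\alpha}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ev}[1]{[\![#1]\!]}

\title{Pfaffians for AdS$_3$/CFT$_2$ three-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the hexagon expansion for three-point functions of $\AdSST$ superstrings for three arbitrary Bethe states, at any coupling and any mixture of background fluxes. We first find the hexagon form factor in closed form, for any number of massive and massless excitations of any flavour on its three physical edges. We then carry out the sum over partitions. The asymptotic structure constant is a single Pfaffian with explicit entries, whose size is linear in the number of Bethe roots. Finally, we show that mirror particles on all three bridges obey Wick's theorem, so that the series of mirror corrections is, term by term, a Fredholm Pfaffian. For the scalar factors we use only the Watson, cyclicity and crossing equations. We do not address the convergence of the mirror series or the regularisation of its wrapping poles.
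\end{abstract}

\section{Introduction}

A conformal field theory is specified by its spectrum and its structure constants. In planar AdS/CFT, integrability gives access to both, but not to the same degree. The energy of a generic long operator follows from the Bethe equations. The structure constant of three generic operators is much harder to obtain, even when they are all long.

The standard tool is the hexagon approach, introduced for $\text{AdS}_5\times\text{S}^5$ by Basso, Komatsu and Vieira~\cite{BKV}. It involves three sums. Each hexagon form factor is the partition function of a vertex model. The $N$ magnons must be distributed over two hexagons in $2^N$ ways. Lastly, mirror particles must be inserted on the three bridges between the operators. These sums have been done in special cases. With one non-protected operator, the sum over partitions is a Pfaffian, and the nested Bethe ansatz leads to a simple selection rule~\cite{BCKLVZ}. Pfaffians also appear for three spinning operators with a special (``abelian'') choice of polarisations~\cite{BGHV}. Mirror particles on a single bridge give Fredholm Pfaffians~\cite{BCKLVZ,KPS,BZ}, a fact which enters a recent finite-coupling computation for the Konishi operator~\cite{EGG}. At weak coupling, determinant formulae follow from separation of variables~\cite{BBLR}.

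Eden, le Plat and Sfondrini~\cite{EPS} extended the approach to $\AdSST$ with mixed Ramond-Ramond (RR) and Neveu-Schwarz-Neveu-Schwarz (NSNS) fluxes. They fixed the two-particle form factor, proposed a factorised expression for more particles, and summed over partitions for some protected operators with two magnons each. Fabri~\cite{Fabri} introduced the mirror corrections for pure-RR backgrounds and related their integrands to transfer matrices. To our knowledge, the three sums have not been done for three arbitrary operators at finite coupling, in this background or in any other.

Here we do them for $\AdSST$. We obtain:
\begin{itemize}
\item the form factor of arbitrary states on all three physical edges, eq.~\eqref{eq:hexagon};
\item the asymptotic structure constant of three arbitrary Bethe states as one Pfaffian of size at most $4N$, eq.~\eqref{eq:main}, which takes $O(N^3)$ operations to evaluate;
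\item the integrand for any number of mirror particles on the three bridges, eq.~\eqref{eq:integrand}, and its resummation to a Fredholm Pfaffian, eq.~\eqref{eq:fredholm}.
\end{itemize}
These are exact statements about the hexagon formulae. That those formulae compute string correlators is the conjecture of refs.~\cite{EPS,Fabri}, which we do not prove.

We build on two known facts. The $\text{AdS}_3$ S~matrix is of free-fermion type~\cite{dLPPRT}, and certain generalised Vandermonde determinants obey a Pfaffian identity~\cite{Okada,IOTZ}. The first fact makes a single hexagon Gaussian. Our main observation is that the sums over partitions and over mirror particles are Gaussian too, but in a different set of fermions.

In section~\ref{sec:review} we review the form factor in a notation common to all multiplets, and in section~\ref{sec:hexagon} we evaluate it. Section~\ref{sec:threepoint} deals with the sum over partitions and section~\ref{sec:mirror} with mirror particles. We compare with known special cases in section~\ref{sec:checks} and conclude in section~\ref{sec:conclusions}. Appendix~\ref{app:wick} completes the argument of section~\ref{sec:mirror}.

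\section{Review of the hexagon form factor for $\AdSST$}
\label{sec:review}

\subsection{Particle content}

Each multiplet of ref.~\cite{EPS} is the Fock space of two fermionic creation operators $\theta^A$, $A=1,2$, over a highest-weight state $|0\rangle$. It is labelled by $\nu=e^{ip/2}$, by Zhukovsky variables $x^\pm$ and by a parameter~$\eta$. We use the dictionary
\begin{equation}
\begin{array}{l|ccc|cc}
 & |0\rangle & \theta^A|0\rangle & \theta^1\theta^2|0\rangle & x^\pm & \eta\\ \hline
\text{left} & Y & \Psi^A & Z & x^\pm_{\text L} & \eta_{\text L}\\
\text{right} & i\tilde Z & i\tilde\Psi^A & -i\tilde Y & 1/x^\mp_{\text R} & -\eta_{\text R}/(\nu x^-_{\text R})\\
\text{massless} & \chi^{\dot A} & T^{\dot AA} & \tilde\chi^{\dot A} & x^\pm_{\text o} & \eta_{\text o}
\end{array}
\end{equation}
With it, the representation coefficients and the matrix parts of the S~matrix and of the form factor all take the form they have for left particles. Tensor products are graded, and $|0\rangle$ is odd for a massless particle. We rescale all the $\eta$'s by one constant so that $\eta^2=\nu(x^+-x^-)$. The fluxes enter these matrix parts only through the functions $x^\pm(p)$.

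For a particle $j$ and a set of particles $X$ we define
\begin{equation}
r_j(z)=\nu_j\frac{z-x_j^-}{z-x_j^+},\qquad
R_X=\prod_{j\in X}r_j,\qquad
Q_X^\pm(z)=\prod_{j\in X}(z-x_j^\pm),\qquad
\nu_X=\prod_{j\in X}\nu_j .
\end{equation}
We drop the subscript when $X$ contains all particles, and write $R_k$, $Q_k^\pm$ when $X=X_k$.

\subsection{Scattering matrix and Bethe states}

The S~matrix that takes the ordering $(i,j)$ to $(j,i)$ multiplies the highest-weight state by a scalar $S_{ij}$. It also rotates the creation operators, $\theta^A_l\to\sum_{l'}\theta^A_{l'}U_{l'l}$, with
\begin{equation}
\label{eq:U}
U_{ii}=r_j(x_i^-),\qquad U_{jj}=\frac1{r_i(x_j^+)},\qquad
U_{ij}=U_{ji}=\frac{\eta_i\eta_j}{\nu_i(x_j^+-x_i^-)} .
\end{equation}
The determinant of this rotation is $t_{ij}=r_j(x_i^+)/r_i(x_j^+)$. For $N$ ordered particles let
\begin{equation}
B^A(z)=\sum_j\psi_j(z)\,\theta_j^A,\qquad
\psi_j(z)=\frac{\eta_j}{z-x_j^+}\prod_{l<j}r_l(z).
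\end{equation}
Substituting~\eqref{eq:U} shows that the exchange of two neighbours maps $B^A(z)$ to the operator $B^A(z)$ of the new ordering. The $\psi_j$ are a basis of the functions $p(z)/Q^+(z)$ with $p$ a polynomial of degree less than~$N$. The Bethe states are, cf.~\cite{MOST,SS},
\begin{equation}
\label{eq:bethe}
\prod_aB^{A_a}(y_a)\,|0\rangle,\qquad R(y_a)=1 .
\end{equation}
For generic parameters the auxiliary Bethe equation $R(y)=1$ has $N$ distinct solutions. The $4^N$ states~\eqref{eq:bethe} are then a basis.

\subsection{The form factor and crossing}

The many-particle form factor of ref.~\cite{EPS} reverses the order of the particles by scattering the $\theta^2$'s. It then applies $\prod_j(1-i\,\partial_{\theta_j^2}\partial_{\theta_j^1})$ and sets $\theta=0$. Equivalently, $\langle\h|$ obeys Wick's theorem with
\begin{equation}
\label{eq:ansatz}
\langle\h|0\rangle=\prod_{i<j}h_{ij},\qquad
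\langle\theta_i^1\theta_j^2\rangle=-iU_{ij},\qquad
\langle\theta_i^1\theta_j^1\rangle=\langle\theta_i^2\theta_j^2\rangle=0 .
\end{equation}
Here $h_{ij}=h(i,j)$ is the form factor of two highest-weight states. From now on $U$ is the rotation for the complete reversal, so that $\sum_jU_{ij}\psi_j=\psi_i^{\text{rev}}$, the wave function of the reversed ordering.

Crossing a particle, $j\to\bar\jmath=j^{2\gamma}$, acts as $x^\pm\to x^\mp$, $\nu\to1/\nu$, $\eta\to-i\eta/\nu$. Hence $r_{\bar\jmath}=1/r_j$. The crossing rules of ref.~\cite{EPS} for the flavours become one even map,\footnote{For massless particles we absorb the sign $\sigma_p$ of ref.~\cite{EPS} into $\eta$ and $\theta^A$ of the crossed particle.}
\begin{equation}
\label{eq:kappa}
\kappa:\qquad |0\rangle\to i\,\theta^1\theta^2|0\rangle,\qquad
\theta^A|0\rangle\to i\,\theta^A|0\rangle,\qquad
\theta^1\theta^2|0\rangle\to-i\,|0\rangle .
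\end{equation}
The form factor with states $\Psi_k$ on the three physical edges is
\begin{equation}
\label{eq:H}
\langle\HH|\Psi_1\Psi_2\Psi_3\rangle=
\big\langle\h\big|\,\kappa^2\Psi_1\otimes\kappa(-1)^F\Psi_2\otimes\Psi_3\big\rangle .
\end{equation}
Here $F$ counts the $\theta$'s. We include $(-1)^F$ for convenience; it only affects the overall sign of a three-point function. The label $k$ is always taken modulo~3.

\subsection{Scalar factors}

In our variables the Watson, cyclicity and crossing equations of ref.~\cite{EPS} read, in every sector,\footnote{In the left-right sector the cyclicity equation constrains $h^{\text{LR}}(p,q)h^{\text{RL}}(q,p)$. This is the form in which the explicit solution of ref.~\cite{EPS} satisfies it.}
\begin{equation}
\label{eq:axioms}
h_{ij}=S_{ij}h_{ji},\quad
h_{ij}h_{ji}=\frac{r_j(x_i^-)}{r_j(x_i^+)},\quad
h_{ij}\,h(i^{2\gamma},j)=\frac1{r_j(x_i^+)},\quad
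h_{ij}\,h(i,j^{-2\gamma})=r_i(x_j^-).
\end{equation}
This is all that we assume about the scalar factors. In particular we never need the dressing factors, for which see~\cite{FS,FPS}. Bound states have multiplets of the same form, and are covered whenever their scalar factors obey~\eqref{eq:axioms}. Combining these equations gives
\begin{equation}
\label{eq:shifts}
h(i^{2\gamma},j^{2\gamma})=t_{ij}h_{ij},\quad
h(i^{4\gamma},j^{4\gamma})=h_{ij},\quad
h(i^{4\gamma},j)=\frac1{h_{ji}},\quad
h(i^{4\gamma},j^{2\gamma})=\frac{r_i(x_j^-)}{h_{ij}} .
\end{equation}
It is convenient to work with
\begin{equation}
\label{eq:g}
g_{ij}=\frac{h_{ij}}{(x_i^+-x_j^+)(x_i^--x_j^-)},\qquad
\frac{g_{ij}}{g_{ji}}=S_{ij},\qquad
g_{ij}g_{ji}=\prod_{\epsilon,\epsilon'=\pm}\frac1{x_i^\epsilon-x_j^{\epsilon'}},
\end{equation}
whose crossing properties are
\begin{equation}
\label{eq:gcross}
g_{\bar\imath j}=\frac{g_{ji}}{r_j(x_i^+)},\qquad
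g_{j\bar\imath}=g_{ij}\,r_j(x_i^+),\qquad
g_{\bar\imath\bar\jmath}=t_{ij}\,g_{ij}.
\end{equation}

Everything below is algebraic. We therefore treat $x_j^\pm$, $\nu_j$ and one of $h_{ij},h_{ji}$ for each pair as independent generic variables. Special configurations, such as coincident momenta or roots at infinity, are reached by limits.

\section{Closed form of the hexagon form factor}
\label{sec:hexagon}

\subsection{A generalised Vandermonde determinant}

A \emph{marked point} is a number $z$ together with a polarisation $\lambda\in\mathbb C^2$. We write $\langle\lambda\lambda'\rangle$ for the determinant of two polarisations. For an ordered list $L$ of $2l$ marked points, $V(L)$ is the determinant of the matrix with rows
\begin{equation}
\big(\lambda_s,\ z_s\lambda_s,\ \dots,\ z_s^{\,l-1}\lambda_s\big),\qquad s\in L .
\end{equation}
We set $V(\emptyset)=1$, and $V=0$ on lists of odd length. We also write
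\begin{equation}
\Delta(L)=\prod_{s<t}(z_t-z_s),\qquad \Pi_L(z)=\prod_{s\in L}(z-z_s).
\end{equation}
Sublists inherit their order. If $\bar L$ is the complement of a sublist $L$, then $\sgn(L,\bar L)$ is the sign of the permutation that puts $L$ before~$\bar L$.

We need three properties of $V$. First,
\begin{equation}
\label{eq:V1}
V\big(L,(z,\lambda),(z,\lambda')\big)=\langle\lambda\lambda'\rangle\,\Pi_L(z)\,V(L).
\end{equation}
This follows from the column operations $z_s^{\,j}\to(z_s-z)z_s^{\,j-1}$, $j\geq1$.

Second, let all polarisations be $(1,0)$ or $(0,1)$. Then $V$ vanishes unless the two occur equally often. If they alternate, starting from $(1,0)$, then $V$ is the product of the $\Delta$'s of the two groups. By multilinearity, for $\lambda_s=(1,c_s)$,
\begin{equation}
\label{eq:V2}
\frac{V(L)}{\Delta(L)}=(-1)^{l(l-1)/2}\sum_{A\subset L,\ |A|=l}\ \prod_{s\in A}\frac{c_s}{\Pi_{L\setminus A}(z_s)} .
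\end{equation}

Third, let the points of an even list $I$ carry a second polarisation $e_a$, and let $E(I)$ be the determinant $V$ built from the $e_a$. For any even list $L$ with $V(L)\neq0$,
\begin{equation}
\label{eq:V3}
\Pf_{a,b\in I}\left[\frac{\langle e_ae_b\rangle\,V(L,a,b)}{(z_b-z_a)\,V(L)}\right]
=\frac{V(L,I)\,E(I)}{V(L)\,\Delta(I)} .
\end{equation}
This is theorem~1.1(b) of Ishikawa, Okada, Tagawa and Zeng~\cite{IOTZ} with $p=q$ and $r=s=0$, after rescaling rows and reordering columns. The case $L=\emptyset$ is due to Okada~\cite{Okada}.

We now attach marked points to the hexagon. Take
\begin{equation}
\lambda_1=(1,0),\qquad\lambda_2=(1,1),\qquad\lambda_3=(-2,-1),
\end{equation}
so that $\sum_k\lambda_k=0$ and $\langle\lambda_k\lambda_{k+1}\rangle=1$. On edge $k$ we assign
\begin{equation}
\label{eq:marks}
\text{particle }j\ \mapsto\ (x_j^+,\lambda_{k+1}),\,(x_j^-,\lambda_{k-1}),
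\qquad\qquad \text{root }y_a\ \mapsto\ (y_a,\lambda_k).
\end{equation}
A root also carries $e_a=(1,0)$ if $A_a=1$, and $e_a=(0,1)$ if $A_a=2$. Inside $V$, $\Delta$ and $\Pi$, a set of particles stands for its list of marked points.

\subsection{Highest-weight states}

Let $X_k$ be the set of $N_k$ particles on edge $k$, and $X$ their union. By~\eqref{eq:ansatz} and~\eqref{eq:kappa}, $\langle\HH|0\rangle$ is the product of the crossed scalar factors times the principal minor $\det_{X_2}U$.

This minor is the determinant of the change of basis that replaces $\psi_j$ by $\psi_j^{\text{rev}}$ for $j\in X_2$ and keeps the other $\psi$'s. Multiply all these functions by their common denominator $Q_1^+Q_2^-Q_3^+$. Those of edge~1 become multiples of $Q_2^-Q_3^+$, and those of edge~3 multiples of $Q_1^-Q_2^+$. Those of edge~2 carry the factor $\nu_{X_1}Q_1^-Q_3^+$ before the replacement, and $\nu_{X_3}Q_3^-Q_1^+$ after it. The reversal within edge~2 has determinant $\prod t_{ij}^{-1}$, because these particles are crossed. Therefore
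\begin{equation}
\label{eq:minor}
\det{}_{X_2}U=\Big(\frac{\nu_{X_3}}{\nu_{X_1}}\Big)^{N_2}\,\frac{T}{T_0}\prod_{i<j\in X_2}\frac1{t_{ij}} .
\end{equation}
Here $T$ is the determinant, in monomial bases, of the map
\begin{equation}
\label{eq:T}
(p_1,p_2,p_3)\ \mapsto\ \sum_kp_k\,Q_{k+1}^-Q_{k-1}^+,\qquad\deg p_k<N_k,
\end{equation}
and $T_0$ is that of the map to $(p_1Q_2^-+p_2Q_1^-)Q_3^++p_3Q_1^-Q_2^+$. The latter is a composition of two Sylvester maps, so it is a product of resultants,
\begin{equation}
T_0=\pm\operatorname{Res}(Q_1^-,Q_2^-)\operatorname{Res}(Q_3^+,Q_1^-Q_2^+).
\end{equation}

Using~\eqref{eq:axioms} and~\eqref{eq:shifts} for the scalar factors, the $t_{ij}$ and the $\nu$'s cancel:
\begin{equation}
\label{eq:H0step}
\langle\HH|0\rangle=\prod_k\frac{\prod_{i<j\in X_k}h_{ij}}{\prod_{i\in X_k,\,j\in X_{k+1}}h_{ij}}\times\Lambda,
\qquad
\Lambda=\frac T{T_0}\prod_{j\in X_2}\frac{Q_1^-(x_j^-)\,Q_3^+(x_j^+)}{Q_1^+(x_j^-)\,Q_3^-(x_j^+)} .
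\end{equation}
Inserting $T_0$ gives $\Lambda=\pm T/\prod_k\prod_{i\in X_k,j\in X_{k+1}}(x_i^+-x_j^-)$.

To relate $T$ to $V$, note that the points of polarisation $\lambda_k$ form the set $L_k$ of zeros of $Q_{k+1}^-Q_{k-1}^+$. Send three polynomials $\pi_k$ of degree less than $N=|X|$ to their sum and to the values of each $\pi_k$ on $L_k$. Restricting to $\sum_k\pi_k=0$ shows that this map has determinant $\pm V(X)$. Dividing each $\pi_k$ by $Q_{k+1}^-Q_{k-1}^+$ with remainder shows that it has determinant $\pm T\prod_k\Delta(L_k)$. Hence
\begin{equation}
\Lambda=\frac{V(X)}{\prod_k\Big[\prod_{i<j\in X_k}(x_i^+-x_j^+)(x_i^--x_j^-)\prod_{i\in X_k,\,j\in X_{k+1}}(x_i^+-x_j^-)(x_i^--x_j^+)\Big]} .
\end{equation}
The sign is fixed at $x_j^+=x_j^-$, where both sides equal one by~\eqref{eq:H0step} and~\eqref{eq:V1}.

Write $i\prec j$ if $i$ precedes $j$ on the same edge, or if $i\in X_{k+1}$ and $j\in X_k$. With~\eqref{eq:g} we conclude that
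\begin{equation}
\label{eq:H0}
\langle\HH|0\rangle=V(X)\prod_{i\prec j}g_{ij}.
\end{equation}

\subsection{A Ward identity}

Consider first a single edge. Let $\tilde\psi_j=\psi_j^{\text{rev}}/R$, and define the annihilation operators
\begin{equation}
C^A(z)=-i\varepsilon^{AB}\sum_j\tilde\psi_j(z)\frac{\partial}{\partial\theta_j^B},\qquad\varepsilon^{12}=1 .
\end{equation}
We have $(z-y)\psi_j(y)\tilde\psi_j(z)=\big(\frac{r_j(y)}{r_j(z)}-1\big)\prod_{l<j}\frac{r_l(y)}{r_l(z)}$, so the sum over $j$ telescopes. Together with~\eqref{eq:ansatz} this gives
\begin{equation}
\label{eq:BB}
\big\langle B^A(z)B^B(y)\big\rangle=i\varepsilon^{AB}\,\frac{R(z)-R(y)}{z-y}=R(z)\big\{C^A(z),B^B(y)\big\}.
\end{equation}
By Wick's theorem, $\langle\h|\big(B^A(z)-R(z)C^A(z)\big)=0$.

Under crossing $\psi_j\to-i\tilde\psi_j$ and $\tilde\psi_j\to-i\psi_j$. Moreover, conjugation by $\kappa$ sends $\theta^A\to-\varepsilon^{AB}\partial_{\theta^B}$ and $\varepsilon^{AB}\partial_{\theta^B}\to\theta^A$. Hence $\kappa$ exchanges $B^A$ and $C^A$.

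Let $B_k$, $C_k$ be the operators of edge $k$. The operators of the whole list in~\eqref{eq:H} act on $\Psi_1\Psi_2\Psi_3$ as
\begin{equation}
B=B_1-R_1C_2+\frac{R_1}{R_2}B_3,\qquad C=C_1-\frac1{R_1}B_2+\frac{R_2}{R_1}C_3,
\end{equation}
and the function $R$ of that list is $R_1R_3/R_2$. The single-edge identity becomes
\begin{equation}
\label{eq:ward}
\langle\HH|\sum_k\Big(R_{k+1}(z)B_k^A(z)-R_{k-1}(z)R_k(z)C_k^A(z)\Big)=0 .
\end{equation}

\subsection{Arbitrary states}

Since $T\neq0$, the creation operators in~\eqref{eq:ward} span all the $\theta$'s as $z$ varies. Every $\theta$ can thus be traded for annihilation operators, and $\langle\HH|$ obeys Wick's theorem. Write the contractions as $\langle B_k^A(z)B_l^B(y)\rangle=i\varepsilon^{AB}G_{kl}(z,y)$. Then~\eqref{eq:ward} gives
\begin{equation}
\label{eq:Geq}
\sum_kR_{k+1}(z)\,G_{kl}(z,y)=R_{l-1}(z)\,\frac{R_l(z)-R_l(y)}{z-y}.
\end{equation}
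As a function of $z$, $G_{kl}$ has the form $p_k/Q_k^+$ with $\deg p_k<N_k$. Because $T\neq0$, there is at most one solution of this form. It is
\begin{equation}
\label{eq:G}
\begin{aligned}
G_{kl}(z,y)&=\Gamma_{kl}(z,y)+\frac{\delta_{k,l-1}R_k(z)-\delta_{k,l+1}R_l(y)}{z-y},\\
\Gamma_{kl}(z,y)&=\frac{\nu\,V\big(X,(z,\lambda_k),(y,\lambda_l)\big)}{(y-z)\,V(X)\,\rho_k(z)\rho_l(y)},\qquad\qquad\rho_k=R_{k+1}Q^+ .
\end{aligned}
\end{equation}
Indeed, $\Gamma$ drops out of~\eqref{eq:Geq} because $\sum_k\lambda_k=0$, and the second term gives the right-hand side. The determinant in the numerator of $\Gamma$ has degree at most $N$ in $z$ and vanishes on $L_k$. So $G_{kl}$ decays at infinity, and its only possible poles are at the zeros of $Q_k^+$ and at $z=y$. By~\eqref{eq:V1} the residue of $\Gamma_{kl}$ at $z=y$ is $-\langle\lambda_k\lambda_l\rangle R_1R_2R_3/(R_{k+1}R_{l+1})$, which the second term cancels.

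The form factor vanishes unless there are equally many roots with $A_a=1$ and $A_a=2$, say $m$ of each. If the root $y_a$ is on edge $k_a$, we have found
\begin{equation}
\label{eq:hexagon}
\boxed{\ \langle\HH|\prod_{a=1}^{2m}B_{k_a}^{A_a}(y_a)|0\rangle
=V(X)\prod_{i\prec j}g_{ij}\ \Pf\Big[i\varepsilon^{A_aA_b}G_{k_ak_b}(y_a,y_b)\Big].\ }
\end{equation}
The $y_a$ are arbitrary here, so this covers every state. The formula is invariant under $k\to k+1$, since that acts on the $\lambda_k$ by a unimodular matrix. This proves cyclic invariance for any number of particles.

\section{Three-point functions of generic operators}
\label{sec:threepoint}

\subsection{Definition of the structure constant}

Operator $k$ is now a Bethe state with particles $X_k$ and auxiliary roots $\cY_k$, which obey $R_k(y)=1$. Let $\cY=(y_1,\dots,y_{2m})$ list all the roots, and let $\cY^A$ be those of type $A$. We order the $B$'s so that their types alternate as $1,2,1,2,\dots$, which fixes the overall sign of the state.

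For each partition $X_k=\alpha_k\cup\ab_k$ we reorder the particles to $(\alpha_k,\ab_k)$ using the full S~matrix, and denote this operation by $\mathbf S_\alpha$. The front hexagon $\HH$ receives $(\alpha_1,\alpha_2,\alpha_3)$. The back hexagon $\bar\HH$ has the opposite orientation and receives $(\ab_3,\ab_2,\ab_1)$. Up to the normalisation of the external states, the asymptotic structure constant is~\cite{BKV,EPS}
\begin{equation}
\label{eq:A}
\cA=\sum_\alpha w_\ab\,\big(\langle\HH|\otimes\langle\bar\HH|\big)\,\mathbf S_\alpha|\Psi_1\Psi_2\Psi_3\rangle,
\qquad w_\ab=\prod_{j\in\ab}w_j .
\end{equation}
Here $w_j=-e^{ip_j\ell_{k,k+1}}$ for $j\in X_k$, and $\ell_{k,k+1}$ is the bridge length.

Fermion signs are those of the graded tensor product. For the odd highest-weight states they amount to one sign per particle: each massless particle of $\ab_k$ passes all those of the later operators, however these are partitioned. We absorb such signs into the $w_j$, which are arbitrary in what follows.

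On the back hexagon the roles of $k+1$ and $k-1$ are exchanged. We use the polarisations $\bar\lambda_k$ obtained from $\lambda_k$ by changing the sign of the second component, so that $\langle\bar\lambda_{k+1}\bar\lambda_k\rangle=1$. On edge $k$ the marked points are
\begin{equation}
\label{eq:backmarks}
(x_j^+,\bar\lambda_{k-1}),\qquad(x_j^-,\bar\lambda_{k+1}),\qquad(y_a,\bar\lambda_k).
\end{equation}
We write $\bar V$ for the determinant with these polarisations.

\subsection{Cutting the Bethe states}

After the reordering, $B_k(y)=B_{\alpha_k}(y)+R_{\alpha_k}(y)B_{\ab_k}(y)$. The contraction of two roots is therefore proportional to
\begin{equation}
\label{eq:total}
G^{\text{front}}_{kl}(y_a,y_b)+R_{\alpha_k}(y_a)R_{\alpha_l}(y_b)\,G^{\text{back}}_{kl}(y_a,y_b).
\end{equation}
The terms $G-\Gamma$ of~\eqref{eq:G} are absent for $l=k$. For $l=k+1$ they add up to
\begin{equation}
\label{eq:contact}
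\frac{R_{\alpha_k}(y_a)\,\big[1-R_{k+1}(y_b)\big]}{y_a-y_b},
\end{equation}
which vanishes by the auxiliary Bethe equation. The case $l=k-1$ follows by symmetry. We may thus replace $G$ by $\Gamma$ on both hexagons. This is our only use of the Bethe equations. Note that it would fail if we gave a relative sign to the fermions of one operator on the back hexagon.

For $y_a\in\cY_k$ let $\rho_a=R_{\alpha_{k+1}}Q^+_\alpha$ and $\bar\rho_a=R_{\ab_{k-1}}Q^+_\ab$, both evaluated at $y_a$. Then
\begin{equation}
\label{eq:u}
R_{\alpha_k}(y_a)\,\frac{\rho_a}{\bar\rho_a}=\frac{\nu_\alpha}{\sqrt\nu}\,u_a\,\Pi_\alpha(y_a),
\qquad u_a=u_k(y_a),\qquad u_k(z)=\frac{\sqrt\nu}{R_{k-1}(z)\,Q^+(z)} .
\end{equation}
The function $u_k$ does not depend on the partition. We now expand the Pfaffian of~\eqref{eq:total} using $\Pf(M+M')=\sum_I\sgn(I,\bar I)\Pf M_I\Pf M'_{\bar I}$, and apply~\eqref{eq:V3} to both factors:
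\begin{equation}
\label{eq:doublesum}
\cA=\sum_\alpha\frac{w_\ab\,\cG_\alpha\,(i\nu_\alpha)^m}{\prod_a\rho_a}
\sum_{I\subset\cY}\sgn(I,\bar I)\,
\frac{V(\alpha,I)E(I)}{\Delta(I)}\,\frac{\bar V(\ab,\bar I)E(\bar I)}{\Delta(\bar I)}
\prod_{b\in\bar I}u_b\Pi_\alpha(y_b).
\end{equation}
Here $I$ is the set of roots on the front hexagon. The factor $\cG_\alpha$ collects the $g_{ij}$ of both hexagons and the $S_{ij}$ of the reordering. A pair of particles contributes to it as follows:
\begin{equation}
\begin{array}{l|cccc}
\text{on the front hexagon:}&\text{neither}&i\text{ only}&j\text{ only}&\text{both}\\ \hline
i<j\in X_k & g_{ij}&1&g_{ij}/g_{ji}&g_{ij}\\
i\in X_k,\ j\in X_{k+1}& g_{ij}&1&1&g_{ji}
\end{array}
\end{equation}
In both rows, the product of the outer entries divided by that of the inner ones is $g_{ij}g_{ji}$. By~\eqref{eq:g}, the product of these over the pairs in $\alpha$ is $\prod_{i\in\alpha}(x_i^--x_i^+)/\Delta(\alpha)$. The rest of $\cG_\alpha/\cG_\emptyset$ is a product of one factor per particle in $\alpha$, where
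\begin{equation}
\cG_\emptyset=\prod_k\Big[\prod_{i<j\in X_k}g_{ij}\prod_{i\in X_k,\,j\in X_{k+1}}g_{ij}\Big].
\end{equation}
Using also $\Delta(\alpha,I)=\Delta(\alpha)\Delta(I)\prod_{a\in I}\Pi_\alpha(y_a)$, we get
\begin{equation}
\label{eq:clean}
\cA=i^m\cG_\emptyset\sum_{\alpha,I}w_\ab\prod_{i\in\alpha}f_i\prod_{b\in\bar I}u_b\ \times\
\frac{V(\alpha,I)\bar V(\ab,\bar I)}{\Delta(\alpha,I)}\ \times\ \sgn(I,\bar I)\frac{E(I)E(\bar I)}{\Delta(\bar I)},
\end{equation}
where for $i\in X_k$
\begin{equation}
\label{eq:f}
f_i=\frac{(x_i^--x_i^+)\,\nu_i^m\prod_{a\in\cY}(y_a-x_i^-)}
{\prod_{a\in\cY_{k-1}}r_i(y_a)\ \prod_{j\in X_k\cup X_{k+1},\,j\neq i}g_{ij}\ \prod_{j\in X_{k-1}}g_{ji}} .
\end{equation}

\subsection{The sum over partitions}

Consider the last factor in~\eqref{eq:clean}. Let $d_a=\prod_b(y_a-y_b)$, where $b$ runs over the other roots of the same type. Each non-zero $E$ is a product of two Vandermonde determinants, which gives $\sgn(I,\bar I)E(I)=E(\cY)E(\bar I)/\prod_{a\in\bar I}d_a$. By~\eqref{eq:V3} with $L=\emptyset$,
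\begin{equation}
\label{eq:Epf}
\sgn(I,\bar I)\frac{E(I)E(\bar I)}{\Delta(\bar I)}
=\Delta(\cY^1)\Delta(\cY^2)\ \Pf_{a,b\in\bar I}\left[\frac{\langle e_ae_b\rangle^2}{d_ad_b\,(y_b-y_a)}\right].
\end{equation}

For the middle factor, collect all the points in one list,
\begin{equation}
\cZ=(x_1^+,x_1^-,\dots,x_N^+,x_N^-,y_1,\dots,y_{2m}),\qquad|\cZ|=2n,\qquad n=N+m .
\end{equation}
Each $s\in\cZ$ has a front polarisation~\eqref{eq:marks}, which we write as $\tau_s(1,c_s)$, and a back polarisation $\bar\lambda_s$ given by~\eqref{eq:backmarks}. Let $\Xi(z)=\sum_{j=0}^{n-1}\xi_jz^j$ be a two-component polynomial with Grassmann coefficients, with $\int d\Xi\ \xi_0^1\xi_0^2\cdots\xi_{n-1}^1\xi_{n-1}^2=1$. Set
\begin{equation}
\Phi_s=\frac{\bar\lambda_s\cdot\Xi(z_s)}{\tau_s},\qquad
\Omega_0=\sum_{s\in\cZ}\frac{c_s\,\Xi^1(z_s)\Xi^2(z_s)}{\Pi_\cZ'(z_s)},\qquad\tau=\prod_{s\in\cZ}\tau_s .
\end{equation}
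We claim that for every sublist $L\subset\cZ$ of even length $2l$,
\begin{equation}
\label{eq:key}
\frac{V(L)\,\bar V(\bar L)}{\Delta(L)}=\tau\int d\Xi\ e^{\Omega_0}\prod_{s\in\bar L}\Phi_s .
\end{equation}

To see this, expand the exponential. A term of $\Omega_0$ with $s\in\bar L$ is killed by $\Phi_s$, so we get a sum over subsets $A\subset L$ of size $l$. The integral of a product of $2n$ forms $\lambda\cdot\Xi(z)$ is the determinant $V$ of their marked points. Here the points of $A$ appear twice, and~\eqref{eq:V1} turns the right-hand side into
\begin{equation}
\bar V(\bar L)\prod_{s\in L}\tau_s\ \sum_A\Delta(A)^2\prod_{s\in A}\frac{c_s\,\Pi_{\bar L}(z_s)}{\Pi'_\cZ(z_s)} .
\end{equation}
Now $\prod_{s\in A}\Pi_\cZ'(z_s)=(-1)^{l(l-1)/2}\Delta(A)^2\prod_{s\in A}\Pi_{L\setminus A}(z_s)\Pi_{\bar L}(z_s)$. The sum over $A$ is therefore~\eqref{eq:V2}, which proves~\eqref{eq:key}.

We insert~\eqref{eq:Epf} and~\eqref{eq:key} into~\eqref{eq:clean}. Under the integral the two sums decouple. The sum over $\alpha$ gives
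\begin{equation}
\prod_i\big(f_i+w_i\Phi_{i+}\Phi_{i-}\big)=\prod_if_i\ \exp\sum_i\frac{w_i}{f_i}\Phi_{i+}\Phi_{i-},
\end{equation}
where $i\pm$ labels the point $x_i^\pm$. The sum over $I$ exponentiates as well, because $\sum_{\bar I}\Pf M_{\bar I}\prod_{a\in\bar I}\Phi_a=\exp\sum_{a<b}M_{ab}\Phi_a\Phi_b$. The integral is now Gaussian, and we arrive at
\begin{equation}
\label{eq:main}
\boxed{\ \cA=i^m\,\tau\,\cG_\emptyset\,\Delta(\cY^1)\Delta(\cY^2)\prod_{i=1}^Nf_i\ \Pf\Omega\ }
\end{equation}
with the $2n\times2n$ matrix
\begin{equation}
\label{eq:Omega}
\Omega=\mathsf H\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}
+\sum_{i=1}^N\frac{w_i}{f_i}\,\phi_{i+}\wedge\phi_{i-}
+\sum_{a\in\cY^1}\sum_{b\in\cY^2}\frac{u_au_b}{d_ad_b}\,\frac{\phi_a\wedge\phi_b}{y_b-y_a}.
\end{equation}
Here $\phi\wedge\phi'=\phi\,\phi'^{\,T}-\phi'\phi^T$, and
\begin{equation}
\phi_s=\frac1{\tau_s}\big(\bar\lambda_s,z_s\bar\lambda_s,\dots,z_s^{\,n-1}\bar\lambda_s\big)^T,\qquad
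\mathsf H_{jl}=\sum_{s\in\cZ}\frac{c_s\,z_s^{\,j+l}}{\Pi'_\cZ(z_s)},\qquad 0\le j,l<n .
\end{equation}
Since $m\le N$, the size of $\Omega$ is at most $4N$.

An operator may contain the same root with both types, $y_a=y_b$. We derived~\eqref{eq:main} from~\eqref{eq:doublesum} for independent roots, and it is regular in this limit. The two points have the same polarisations, so their terms in $\mathsf H$ combine into the residue of $c_az^{j+l}/\Pi_\cZ(z)$ at a double pole. The last fraction in~\eqref{eq:Omega} becomes $\phi_a\wedge\partial_{y_a}\phi_a$.

\section{Mirror corrections}
\label{sec:mirror}

\subsection{Definition of the integrand}

We insert mirror particles as in refs.~\cite{BKV,Fabri}. A mirror particle $q$ on the bridge between operators $k$ and $k+1$ sits at the end of edge $k$ of the front hexagon, with its momentum continued to the mirror region. Its antiparticle $\bar q=q^{2\gamma}$ sits at the start of edge $k$ of the back hexagon. With several of them the ordering is $(\alpha_k,q_1,q_2,\dots,\bar q_2,\bar q_1,\ab_k)$. The sum over flavours places each pair in the singlet
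\begin{equation}
\label{eq:singlet}
(\theta_q^1-i\theta_{\bar q}^1)(\theta_q^2-i\theta_{\bar q}^2)\,|0_q0_{\bar q}\rangle,
\end{equation}
which is the state annihilated by the operators $B^A(z)$ and $C^A(z)$ of the pair.

Let $\cI(q_1,\dots,q_M)$ be the sum~\eqref{eq:A} with $M$ such insertions, on any of the bridges. The mirror series is
\begin{equation}
\label{eq:series}
\cA_{\text{full}}=\sum_{M\ge0}\frac1{M!}\int d\mu(q_1)\cdots d\mu(q_M)\ \cI(q_1,\dots,q_M).
\end{equation}
The measure includes the sum over bridges and multiplets, the damping factor of the bridge, and the normalisation and sign of~\eqref{eq:singlet}. We will not need its form. Below, $X$, $\alpha$, $\cY$, $I$ and the functions built from them refer to physical particles and roots only.

\subsection{Insertions}

To keep track of signs we introduce anticommuting symbols $\sv(z,\lambda)$, $\bar\sv(z,\lambda)$, $\se(z,\lambda)$ and $\bar\se(z,\lambda)$. We write $\se^1,\se^2$ for the polarisations $(1,0),(0,1)$, and likewise for $\bar\se$. On ordered products we define the linear functional
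\begin{equation}
\ev{\sv_{L_1}\bar\sv_{L_2}\se_{L_3}\bar\se_{L_4}}=V(L_1)V(L_2)V(L_3)V(L_4).
\end{equation}
Let $\Theta_{\alpha,I}$ be the product of the following even factors, with the polarisations assigned above: $\sv(x_j^+)\sv(x_j^-)$ for $j\in\alpha$, $\bar\sv(x_j^+)\bar\sv(x_j^-)$ for $j\in\ab$, $\sv(y_a)\se(y_a)$ for $a\in I$, and $\bar\sv(y_a)\bar\se(y_a)$ for $a\in\bar I$. Then~\eqref{eq:doublesum} reads
\begin{equation}
\label{eq:symbolic}
\cA=\sum_{\alpha,I}\varpi_{\alpha,I}\,\ev{\Theta_{\alpha,I}},\qquad
\varpi_{\alpha,I}=\frac{w_\ab\,\cG_\alpha\,(-i\nu_\alpha)^m}{\Delta(\cY)\prod_a\rho_a}\prod_{b\in\bar I}u_b\,\Pi_\alpha(y_b)\,\Pi_I(y_b).
\end{equation}

Consider insertions $O_1,\dots,O_{2M}$ at distinct points $z_p$. Each is of the form $\sv(z_p)\bar\sv(z_p)$, for $p\in P$, or $\se(z_p)\bar\se(z_p)$, for $p\in P'$, with any polarisations. Define
\begin{equation}
\label{eq:W}
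W(O_1,\dots,O_{2M})=\frac{\sgn(P,P')}{\Delta(P)\Delta(P')}\sum_{\alpha,I}\varpi_{\alpha,I}\,\ev{\Theta_{\alpha,I}\,O_1\cdots O_{2M}},
\end{equation}
where $|I|$ may now be odd, and extend $W$ multilinearly. In appendix~\ref{app:wick} we deduce from~\eqref{eq:key} that $W$ is a Pfaffian of size $2n+2M$, and that
\begin{equation}
\label{eq:wick}
\cA^{M-1}\,W(O_1,\dots,O_{2M})=\Pf\big[W(O_p,O_{p'})\big].
\end{equation}
It remains to show that a mirror particle amounts to two such insertions.

\subsection{Computation of the integrand}

The pair $(q,\bar q)$ has $r_qr_{\bar q}=1$. It contributes to $B^A_k(y)$ the term
\begin{equation}
R_{<q}(y)\,\frac{\eta_q\,(\theta_q^A-i\theta_{\bar q}^A)}{y-x_q^+},
\end{equation}
where $R_{<q}$ is the product of the $r_j$ that precede $q$ on its edge. These terms annihilate the singlets, so the physical Bethe states are unaffected. The singlets themselves are created by adding two roots for each $q$,
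\begin{equation}
\label{eq:residue}
\lim_{y,y'\to x}\ \frac{(y-x)(y'-x)}{\eta_q^2\,R_{<q}(x)^2}\ B_k^1(y)B_k^2(y'),\qquad x=x_q^+ .
\end{equation}
(The residue also involves the later mirror particles of the same bridge. This mixing is triangular and drops out of the product over all $q$.)

The new roots do not obey the Bethe equations. However,~\eqref{eq:contact} has no pole at $y_b=x_q^+$, so it still does not contribute. We can therefore apply~\eqref{eq:symbolic} to the enlarged set of particles and roots, with $q$ on the front and $\bar q$ on the back. The product $u_k\Pi_\alpha$ is the same with or without the mirror particles.

The pair $(q,\bar q)$ supplies the symbols $\sv(x,\lambda_{k+1})\bar\sv(x,\bar\lambda_{k+1})\,O_q^-$, where
\begin{equation}
\label{eq:Ominus}
O_q^-=\sv(x_q^-,\lambda_{k-1})\,\bar\sv(x_q^-,\bar\lambda_{k-1}).
\end{equation}
The poles in~\eqref{eq:residue} come from the factors $1/\rho$. We take $y\to x$ first, and remove coincident pairs of symbols with~\eqref{eq:V1}. In each case this cancels the factor $1/(y'-y)$ from $\Delta$, and the six symbols at $x$ reduce to two:
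\begin{equation}
\label{eq:table}
\begin{array}{l|c|c}
\text{roots }y,y'&\text{pairs removed}&\text{remaining symbols}\\ \hline
\text{both on the front}&\sv\sv,\ \se\se&-\sv(x,\lambda_k)\,\bar\sv(x,\bar\lambda_{k+1})\\
\text{both on the back}&\bar\sv\bar\sv,\ \bar\se\bar\se&+\sv(x,\lambda_{k+1})\,\bar\sv(x,\bar\lambda_k)\\
\text{one on each}&\sv\sv,\ \bar\sv\bar\sv&-\big(\se^1\bar\se^2-\se^2\bar\se^1\big)(x)
\end{array}
\end{equation}

Next we collect the factors that link $x$ to the other points. They come from~\eqref{eq:V1}, from $1/\Delta$, and from the product over $\bar I$ in~\eqref{eq:symbolic}. For two insertions, let $\sigma=z_{p'}-z_p$ if $p\in P$ and $p'\in P'$, and $\sigma=1$ if they are of the same kind.
\begin{itemize}
\item For a physical root the factors cancel, except for a sign $-1$ in the third row when the root is in $\bar I$. In a non-zero term $|\bar I|$ and $|P'|$ have the same parity, so the net effect is to reverse the sign of the third row.
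\item The physical particles give $\Pi_\alpha(x)$, times $1$, $u_k^2\Pi_X$ and $u_k\Pi_X$ in the three rows respectively.
\item Each point $x_{q'}^-$, including $q'=q$, gives $(x-x_{q'}^-)\,\sigma$.
\item Each pair of points $x=x_q^+$, $x'=x_{q'}^+$ gives $(x-x')(x'-x)\,\sigma$, whatever their rows.
\end{itemize}
For example, let $x$ be in the first row and $x'$ in the third. Then~\eqref{eq:V1} gives $(x-x')^5$, the product over $\bar I$ gives $(x'-x)^2$, and $1/\Delta$ gives $(x-x')^{-4}$, in agreement with the last rule. The three rows thus combine into one insertion,
\begin{equation}
\label{eq:Oplus}
O_q^+=\Big[-\sv(\lambda_k)\bar\sv(\bar\lambda_{k+1})+u_k^2\,\Pi_X\,\sv(\lambda_{k+1})\bar\sv(\bar\lambda_k)
+u_k\Pi_X\big(\se^1\bar\se^2-\se^2\bar\se^1\big)\Big]_{z=x_q^+}.
\end{equation}

Apart from the $\sigma$'s, the rules above leave $(x-x_q^-)$ for $q$ itself, and $(x-x_j^+)(x-x_j^-)$ for every other particle $j$ on the front, physical or mirror. We multiply these by the extra power of $-i\nu_{\text{front}}$, by the rest of the two factors $1/\rho$, and by the normalisation in~\eqref{eq:residue}. For $q$ itself the result is $-i$. For any other $j$ it is $1/r_j(x_q^+)$ if $j\prec q$, and $r_j(x_q^+)$ if $q\prec j$.

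Only the scalar factors are left, and here we use~\eqref{eq:gcross}. A physical particle on the front contributes $g_{jq}/r_j(x_q^+)=g_{\bar qj}$ if $j\in X_k\cup X_{k+1}$, and $g_{qj}r_j(x_q^+)=g_{j\bar q}$ if $j\in X_{k-1}$. These are exactly its contributions when it is on the back, so they do not depend on the partition. Two mirror particles with $q\prec q'$ contribute
\begin{equation}
g_{qq'}\,g_{\bar q'\bar q}\,\frac{r_{q'}(x_q^+)}{r_q(x_{q'}^+)}=g_{qq'}\,g_{q'q}.
\end{equation}
By~\eqref{eq:g}, these factors and the $\sigma$'s multiply to the prefactor of~\eqref{eq:W} times $\prod_q(x_q^--x_q^+)$. Including finally the contribution of $q$ to $\nu_\alpha^m/\prod_a\rho_a$ for the physical roots, we obtain
\begin{equation}
\label{eq:integrand}
\boxed{\ \cI(q_1,\dots,q_M)=D_{q_1}\cdots D_{q_M}\ W\big(O_{q_1}^+,O_{q_1}^-,\dots,O_{q_M}^+,O_{q_M}^-\big)\ }
\end{equation}
with
\begin{equation}
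D_q=\frac{i\,(x_q^+-x_q^-)\,\nu_q^m\ \prod_{j\in X_k\cup X_{k+1}}g_{\bar qj}\ \prod_{j\in X_{k-1}}g_{j\bar q}}
{\prod_{a\in\cY}(y_a-x_q^+)\ \prod_{a\in\cY_{k-1}}r_q(y_a)} .
\end{equation}

\subsection{Resummation}

Suppose that $\cA\neq0$, and define the antisymmetric $2\times2$ matrix kernel
\begin{equation}
K(q,q')=\frac1\cA\begin{pmatrix}D_qD_{q'}W(O_q^+,O_{q'}^+)&D_q\,W(O_q^+,O_{q'}^-)\\[2pt]
D_{q'}W(O_q^-,O_{q'}^+)&W(O_q^-,O_{q'}^-)\end{pmatrix},
\end{equation}
with vanishing diagonal entries at $q=q'$. By~\eqref{eq:wick} and~\eqref{eq:integrand}, $\cI=\cA\,\Pf[K(q_a,q_b)]$. The series~\eqref{eq:series} is then the one that defines a Fredholm Pfaffian~\cite{Rains},
\begin{equation}
\label{eq:fredholm}
\boxed{\ \cA_{\text{full}}=\cA\sum_{M\geq0}\frac1{M!}\int d^M\!\mu\ \Pf\big[K(q_a,q_b)\big]_{a,b=1}^M=\cA\ \Pf(J+K)_\mu\,,\ }
\end{equation}
where $J$ is the standard symplectic kernel. The kernel $K$ is a Schur complement of a finite matrix, see appendix~\ref{app:wick}, so no sum over partitions or flavours is left.

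Equation~\eqref{eq:fredholm} is an identity between integrands at each order in $M$. The kernel can have poles when particles on different bridges coincide. In $\text{AdS}_5\times\text{S}^5$ such poles signal wrapping around an operator, and need a separate prescription~\cite{BGK}. Our identity holds for any choice of one contour per bridge and multiplet that avoids them, but it does not select that choice.

\section{Some special cases}
\label{sec:checks}

\subsection{One magnon on each edge}

For $N_1=N_2=N_3=1$ the determinant of~\eqref{eq:T} is
\begin{equation}
T=\pm\det\big(1,\ \ x_{k+1}^-+x_{k-1}^+,\ \ x_{k+1}^-x_{k-1}^+\big)_{k=1,2,3}\,.
\end{equation}
Up to an overall sign, its twelve monomials are those of the polynomial $\mathcal P^*$ that appears in the computation of protected correlators in ref.~\cite{EPS}, with their $y_k^\pm$ replaced by $x_k^\pm$. The opposite orientation gives their $\mathcal P$.

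\subsection{One non-protected operator}

If only one operator carries magnons, $G$ is given by~\eqref{eq:BB}. On the Bethe equations the contraction~\eqref{eq:total} vanishes for $y_a\neq y_b$, and equals $R_\alpha(y_a)R'(y_a)$ for $y_a=y_b$. Hence $\cA=0$ unless $\cY^1=\cY^2$ as sets, which is the analogue of the selection rule of ref.~\cite{BCKLVZ}. The product of $h_{ij}h_{ji}$ over the pairs in $\alpha$ is a Cauchy determinant. For $y_{2a-1}=y_{2a}$ we thus find
\begin{equation}
\cA=i^m\prod_{a\in\cY^1}R'(y_a)\prod_{i<j}h_{ij}\ 
\det\left[w_i\delta_{ij}+\frac{\prod_{a\in\cY^1}r_i(y_a)}{\prod_{l\neq i}h_{il}}\ \frac{x_i^+-x_i^-}{x_i^+-x_j^-}\right].
\end{equation}

\subsection{Mirror particles}

For three BMN vacua we have $u_k=\Pi_X=1$, and $O_q^+$ takes the same form on all bridges. One finds $W(O^+_q,O^-_{q'})=0$. In $W(O_q^+,O_{q'}^+)$ the $\sv\bar\sv$ and $\se\bar\se$ terms give $\pm2/(x_{q'}^+-x_q^+)$ and cancel. All mirror corrections vanish, in agreement with ref.~\cite{Fabri}.

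Next, let only operator $k-1$ carry magnons, with no auxiliary roots, and put one mirror particle on the opposite bridge. The determinants in~\eqref{eq:W} factorise, and~\eqref{eq:integrand} gives
\begin{equation}
\cI(q)=i\,\cA\ \frac{1-R(x_q^-)}{\prod_jh_{jq}} .
\end{equation}
The same result follows directly from~\eqref{eq:hexagon} and~\eqref{eq:singlet}: the terms $\theta_q^1\theta_q^2$ and $-\theta_{\bar q}^1\theta_{\bar q}^2$ give $-iR(x_q^-)$ and $+i$ respectively. It has the form found in ref.~\cite{Fabri}, with $1-R$ the transfer-matrix eigenvalue.

\section{Conclusions and outlook}
\label{sec:conclusions}

We have evaluated the $\AdSST$ hexagon form factor for arbitrary states, and used it to sum over partitions and mirror particles for three arbitrary Bethe states. The result is an explicit finite Pfaffian times a Fredholm Pfaffian. The fluxes and the dressing factors enter only through the positions $x^\pm$, the prefactor $\cG_\emptyset$ and one-particle weights.

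The main open problem is analytic. One must fix the contours in~\eqref{eq:fredholm}, identify the wrapping terms that accompany them, and study convergence. Massless mirror particles will need particular care. It would then be interesting to express the kernel through Q-functions, as was done for one non-protected operator in $\mathcal N=4$ super Yang-Mills~\cite{EGG}.

Two limits of~\eqref{eq:main} also deserve study. Massless fermions at zero momentum should give all half-BPS structure constants, beyond the two families of ref.~\cite{EPS}. The pure-NSNS limit could be compared with worldsheet correlators, which would test the hexagon proposal on non-protected operators.

\appendix
\section{Wick's theorem for the insertions}
\label{app:wick}

Call a function $F$ on the even sublists of an ordered list \emph{Gaussian} if
\begin{equation}
F(L)=F(\emptyset)\ \Pf_{s,t\in L}\big[F(s,t)/F(\emptyset)\big].
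\end{equation}
This property survives multiplication by a constant and by one factor for each $s\in L$.

We first take the roots to be generic and independent. Then $\bar V(\cZ)\neq0$. Indeed $|\cY_k|\le N_k+m$, so no polarisation occurs more than $n$ times. The points can thus be paired with different polarisations in each pair, and by~\eqref{eq:V1} $\bar V$ is non-zero when the paired points coincide. It follows that the $\Phi_s$ are a basis of linear forms. Expanding $\Omega_0$ in this basis,~\eqref{eq:key} shows that
\begin{equation}
\label{eq:F0}
F(L)=\sgn(L,\bar L)\,\frac{V(L)\bar V(\bar L)}{\Delta(L)}
\end{equation}
is Gaussian.

Now append to $\cZ$ a list $P_0$ of points, each with a front polarisation $\lambda_p$ and a non-zero back polarisation $\bar\lambda_p$. We claim that
\begin{equation}
\label{eq:F}
F(L,P)=\sgn(L,\bar L)\,\frac{V(L,P)\,\bar V(\bar L,P)}{\Delta(L)\,\Delta(P)},\qquad L\subset\cZ,\quad P\subset P_0,
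\end{equation}
is Gaussian as a function of $L\cup P$. To see this, append two consecutive copies of each $p\in P_0$ to $\cZ$. The second has back polarisation $\bar\lambda_p$. The first has front polarisation $\lambda_p$ and a back polarisation $\bar\lambda_p'$ with $\langle\bar\lambda_p'\bar\lambda_p\rangle=1$. By continuity, the function~\eqref{eq:F0} of this longer list is Gaussian on the sublists made of $L$ and the first copies of~$P$. Removing the pairs of $P_0\setminus P$ with~\eqref{eq:V1}, we find that it equals
\begin{equation}
\text{const}\times F(L,P)\ \prod_{s\in L}\frac1{\prod_{p\in P_0}(z_p-z_s)}\ \prod_{p\in P}\frac{(-1)^{|P_0|}}{\Pi_\cZ(z_p)\,\Pi_{P_0}'(z_p)},
\end{equation}
which proves the claim. The same argument applies to the polarisations $e_a$ of the roots, with front and back exchanged. Hence
\begin{equation}
\label{eq:Fprime}
F'(\bar I,P')=\sgn(\bar I,I)\,\frac{\bar E(\bar I,P')\,E(I,P')}{\Delta(\bar I)\,\Delta(P')}
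\end{equation}
is Gaussian too. Here $E$ and $\bar E$ use the polarisations of the symbols $\se$ and $\bar\se$.

Introduce two independent families of free fermions $\zeta$ and $\zeta'$, whose correlators are $F/F(\emptyset)$ and $F'/F'(\emptyset)$. In a non-zero term of~\eqref{eq:W}, the sizes of $I$, $\bar I$, $P$ and $P'$ have the same parity. Ordering the symbols gives
\begin{equation}
\ev{\Theta_{\alpha,I}O_1\cdots O_{2M}}=(-1)^{m+M+|P'|}\ V(\alpha,I,P)\,\bar V(\ab,\bar I,P)\,E(I,P')\,\bar E(\bar I,P').
\end{equation}
The steps that led to~\eqref{eq:clean} give, for any $I$,
\begin{equation}
\varpi_{\alpha,I}=(-i)^m\,\cG_\emptyset\,w_\ab\prod_{i\in\alpha}f_i\prod_{b\in\bar I}u_b\ \frac{\sgn(I,\bar I)}{\Delta(\alpha,I)\Delta(\bar I)} .
\end{equation}
Combining the two equations,
\begin{equation}
W=(-1)^Mi^m\,\cG_\emptyset\,\bar V(\cZ)E(\cY)\,
\Big\langle\prod_i\big(w_i+f_i\zeta_{i+}\zeta_{i-}\big)\prod_a\big(\zeta_a-u_a\zeta_a'\big)\prod_{p=1}^{2M}\hat\zeta_p\Big\rangle,
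\end{equation}
where $\hat\zeta_p=\zeta_p$ for $p\in P$ and $\hat\zeta_p=\zeta'_p$ for $p\in P'$.

By Wick's theorem the expectation value is $\prod_if_i$ times a Pfaffian of size $2n+2M$. Its entries are the contractions of the linear forms $\zeta_{i\pm}$, $\zeta_a-u_a\zeta_a'$ and $\hat\zeta_p$, with $w_i/f_i$ added to the entry $(i+,i-)$. They are read off from~\eqref{eq:F} and~\eqref{eq:Fprime}. Separating the last $2M$ rows and columns,
\begin{equation}
\Pf\begin{pmatrix}\mathsf A&\mathsf B\\-\mathsf B^T&\mathsf D\end{pmatrix}
=\Pf\mathsf A\ \Pf\big(\mathsf D+\mathsf B^T\mathsf A^{-1}\mathsf B\big).
\end{equation}
For $M=0$ we have $W=\cA$. Therefore
\begin{equation}
W(O_1,\dots,O_{2M})=\cA\ \Pf\big[-\mathsf D-\mathsf B^T\mathsf A^{-1}\mathsf B\big].
\end{equation}
The entry $(p,p')$ of this matrix involves no insertion other than $O_p$ and $O_{p'}$, which proves~\eqref{eq:wick} for generic roots and weights.

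Finally,~\eqref{eq:wick} extends to solutions of the Bethe equations by continuity. This includes two coincident roots of one operator, where each term of~\eqref{eq:W} is regular. The pole of $1/\Delta(\cY)$ is cancelled by $V$ or $\bar V$ if the two roots are on the same hexagon, and by $\Pi_I$ otherwise.

\end{document}
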